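\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb}
\newcommand{\cO}{{\cal O}}
\newcommand{\cF}{{\cal F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\CUP}{{\cup}}
\newcommand{\CAP}{{\cap}}
\numberwithin{equation}{section}

\begin{document}

\title{L\"uscher-corrections to all orders for multi-particle form-factors in non-diagonally scattering integrable quantum field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the complete large volume expansion of the matrix elements of local operators between multi-particle states with no common rapidity, in massive integrable quantum field theories with non-diagonal scattering and no bound states. We regularize the mirror trace by a small boost and show, to all orders, that its divergences factorize into operator independent matrices. The finite remainder gives the form-factors, energies and quantization conditions in terms of infinite volume data. At leading order we obtain a closed formula. It extends the known 1-particle result and contains a new effect, an exponentially small rotation of the flavor wave function. As checks, we recover the known leading order formulas, the conjectured next-to-leading order spectrum, the exact excited state TBA of diagonal theories and the exact leg factors of the Ising spin field.
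\end{abstract}

\section{Introduction} \label{intro}

Integrable quantum field theories on a circle appear both in the planar AdS/CFT correspondence \cite{AdS} and in the thermodynamics of one-dimensional condensed matter \cite{EKrev}.

Their spectrum is well understood. The leading exponential volume corrections are given by L\"uscher's formula \cite{Lu} and its multi-particle extension \cite{BJ}. The next order was computed for the vacuum in \cite{ABBN}. For excited states it was conjectured in \cite{Bom} and tested on states built from a single flavor. In particular models, all orders are summed by the Thermodynamic Bethe Ansatz (TBA) \cite{Zam,DT,Te} or by nonlinear integral equations \cite{DdV}.

Correlation functions also require the finite volume matrix elements. Up to exponentially small terms, these are infinite volume form-factors divided by square roots of densities of states \cite{PTa,PTb}. When the scattering is non-diagonal, the form-factors must also be contracted with eigenvectors of the Bethe-Yang transfer matrix \cite{FPT,PaT}.

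For diagonal scattering, much is known about the exponential terms. Expectation values are given by LeClair-Mussardo series \cite{LM,PST}. For off-diagonal matrix elements, the $\mu$-term was found in \cite{Po}, and the F-term in \cite{BBLW} for one particle and in \cite{BLSV} for general states. The most advanced result is \cite{BLSzV}. There, for a single particle species, matrix elements between the vacuum and an excited state were worked out up to third order, and their all-order structure was conjectured. Related results for structure constants in AdS/CFT can be found in \cite{BGK,BGS}.

For non-diagonal scattering, exact expectation values are available in special cases such as the sine-Gordon model \cite{JMS,Hexp}. To our knowledge, the only general result on exponential corrections to off-diagonal matrix elements is that of Heged\H{u}s \cite{H}. It gives the leading correction to the matrix element between the vacuum and a 1-particle state. The extension to general states was left open there.

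In this paper we remove both the restriction to one particle and the restriction to leading order. Our result, formula (\ref{main}), holds for any two states with no common rapidity and to every L\"uscher order. Like \cite{BBLW,H}, we start from a regularized trace in the mirror theory. The assumptions involved are listed in section \ref{sect2}.

Several ingredients have predecessors. Shifting mirror rapidities to regularize a thermal trace is familiar from \cite{EK}. The passage from the thermal to the finite volume expansion by a contour shift was used for free fermions in \cite{Do}. Physical particles were treated as defects of the mirror theory in \cite{Bom,BLSV}. The difference operators we meet are of quantum Knizhnik-Zamolodchikov type \cite{FR}, whose quasi-classical limit is known to give Bethe equations \cite{TV}. Our treatment of divergences imitates minimal subtraction \cite{tH}, and their exponentiation resembles \cite{NS}. The main new step is the induction of section \ref{sect43}, which controls all orders for a matrix valued S-matrix.

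The plan is the following. Section \ref{sect2} describes the method and section \ref{sect3} fixes the conventions. The all-order formula is derived in section \ref{sect4}, and its first orders are written out in section \ref{sect5}. Section \ref{sect6} contains the checks and section \ref{summary} a summary. Some algebraic identities are collected in appendix \ref{appA}.

\section{Correlation functions and finite volume form-factors} \label{sect2}

Let $x$ be the coordinate on a circle of length $L$, and let $y$ be Euclidean time. We place all operators at $x=0$. For $y_\pm>0$,
\begin{equation} \label{spec}
\langle \cO_+(y_+)\cO(0)\cO_-(-y_-)\rangle_L=\sum_{\Psi',\Psi}
\langle 0|\cO_+|\Psi'\rangle\langle\Psi'|\cO|\Psi\rangle\langle\Psi|\cO_-|0\rangle\,
e^{-y_+(E'-E_0)-y_-(E-E_0)} ,
\end{equation}
where the sums run over normalized finite volume eigenstates. The case $\cO=1$ is the 2-point function. We will bring the mirror representation of these correlators to the form (\ref{spec}) and read off the matrix elements.

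In the mirror theory, with time $-x$ and Hamiltonian $\bar H$, the correlator of a product $X$ of operators is $\Tr(e^{-L\bar H}X)/\Tr e^{-L\bar H}$. Both traces contain $\delta(0)$ terms. To regularize them we replace $e^{-L\bar H}$ by the operator
\begin{equation} \label{U}
U\,|u_1+\tfrac\kappa2,\dots,u_n+\tfrac\kappa2\rangle=\prod_{k=1}^n g(u_k)\;|u_1-\tfrac\kappa2,\dots,u_n-\tfrac\kappa2\rangle,
\qquad g(u)=e^{-\ell\cosh u},\quad \ell=mL .
\end{equation}
Here $u_k$ are mirror rapidities, $m$ is the particle mass and $\kappa$ is small and real. Geometrically, we glue the plane by a translation combined with a boost. This gives a complexified cone, which becomes the cylinder as $\kappa\to0$.

This regularization has two useful properties. First, $U$ commutes exactly with the exchange of particles, because the S-matrix depends only on rapidity differences. Second, a particle line which closes on itself after $w$ turns gives $\delta(w\kappa)=0$. Hence $\Tr U=1$, and no denominator is needed.

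Besides the axioms of section \ref{sect3}, we use three working assumptions.
\begin{itemize}
\item[(A1)] The regularization is legitimate: $\langle X\rangle_L=\lim_{\kappa\to0}\Tr(UX)$. This takes the place of the prescription for $\delta(0)$ in \cite{BBLW,H}. The cancellation of the poles in $\kappa$ is not assumed; it will be derived.
\item[(A2)] The operators and their products are complete in the charge sector considered. Thus the flavor components of the form-factors, at different sets of distinct real rapidities, are linearly independent functionals of the operator.
\item[(A3)] Form-factor series may be handled term by term. We make no claim about their convergence.
\end{itemize}

\section{Form-factor axioms and diagrammatic conventions} \label{sect3}

We consider one multiplet with flavor space $V$. Its S-matrix satisfies the Yang-Baxter equation and
\begin{equation} \label{Sax}
\begin{aligned}
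S_{12}(\theta)S_{21}(-\theta)&=1, &\qquad S_{12}(\theta)^\dagger&=S_{21}(-\theta^*),\\
S_{12}(i\pi-\theta)&=S_{21}(\theta)^{t_1}, & S_{12}(0)&=-P_{12}.
\end{aligned}
\end{equation}
Here $P$ is the permutation and $t_1$ is transposition combined with charge conjugation in the first factor. There are no bound states: $S$ is holomorphic and bounded for $-\eta_0\le\im\theta\le\pi+\eta_0$, with some $\eta_0>0$. Examples are the repulsive sine-Gordon and massive Thirring models and the $O(n)$ $\sigma$-models.

States are normalized by $\langle\theta'|\theta\rangle=2\pi\delta(\theta'-\theta)$. The form-factors of a local operator of any spin are covectors on $V^{\otimes n}$, and they obey \cite{Sm,BFKZ}
\begin{equation} \label{FFax}
\begin{split}
F_{..ij..}(..,\theta_i,\theta_j,..)&=F_{..ji..}(..,\theta_j,\theta_i,..)\,S_{ij}(\theta_i-\theta_j),\\
F_{12..n}(\theta_1+2\pi i,\theta_2,..,\theta_n)&=F_{2..n1}(\theta_2,..,\theta_n,\theta_1).
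\end{split}
\end{equation}
For $\im\theta_1\ge\dots\ge\im\theta_n\ge\im\theta_1-2\pi$ they have only kinematical poles and grow at most exponentially. For lists $\theta=(\theta_1,..,\theta_N)$ and $\theta'=(\theta'_1,..,\theta'_{N'})$, we denote by $F(\theta'|\theta)$ the matrix with elements
\[
F_{\bar a'_{N'}..\bar a'_1a_1..a_N}(\theta'_{N'}+i\pi,..,\theta'_1+i\pi,\theta_1,..,\theta_N).
\]
The kinematical singularity axiom then reads
\begin{equation} \label{kin}
F(\beta+\epsilon,\theta'|\theta,\beta)=\frac i\epsilon\Big[F(\theta'|\theta)\,T_a(\beta|\theta)-T_a(\beta|\theta')\,F(\theta'|\theta)\Big]+O(1),
\end{equation}
where $a$ labels the extra particle and
\begin{equation} \label{T}
T_a(\beta|\theta)=S_{1a}(\theta_1-\beta)\cdots S_{Na}(\theta_N-\beta),\qquad
t(u|\theta)=\tr_aT_a(u-\tfrac{i\pi}2|\theta).
\end{equation}

\paragraph{The crossing rule.}
A mirror particle of rapidity $u$ is a particle of rapidity
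\[
\beta=u-\tfrac{i\pi}{2},
\]
and $\beta$ and $u$ are always related in this way. This takes care of the mirror transformation of operators with spin. In diagrams, $x$ points to the right and $y$ upwards. Physical particles run upwards. Mirror particles run from right to left, and we list them from the past to the future. When two lines cross they contribute $S_{12}(\lambda_1-\lambda_2)$, where line 1 comes from the left as seen along the direction of motion.

The matrix element $\langle\beta'_1,..,\beta'_k,\theta'|\cO|\theta,\beta_1,..,\beta_l\rangle$ is a sum over all ways of joining some incoming mirror particles directly to outgoing ones \cite{Sm}. Each such \emph{spectator} gives $2\pi\delta(u'-u)$, and the remaining particles give a form-factor. A spectator may be drawn on either side of $\cO$, provided the corresponding pole of the form-factor is read as follows:
\begin{equation} \label{rule}
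\text{past side, crossing }\theta:\ \ \frac1{u'-u-i0},\qquad\qquad
\text{future side, crossing }\theta':\ \ \frac1{u'-u+i0}.
\end{equation}
By (\ref{kin}) the two choices are equivalent, and the choice can be made one particle at a time.

\paragraph{Bundles and moves.}
A \emph{bundle} $\Lambda=(\lambda_1,..,\lambda_n)$ is a list of upward lines, ordered from left to right, with $|\im\lambda_i|<\frac\pi2+\eta_0$. A diagram leading from $\Lambda$ to $\Lambda'$ is a matrix between their flavor spaces. We need four elementary \emph{moves}, in which $\bar\beta=\beta+i\pi$.
\begin{itemize}
\item The crossing $\check S=PS$ exchanges two neighboring lines.
\item The cup $\CUP$ creates a pair $(\beta,\bar\beta)$ in the state $\sum_a|a\,\bar a\rangle$.
\item The cap $\CAP$ removes a pair $(\bar\beta,\beta)$ by $\sum_a\langle\bar a\,a|$.
\item The rotation $R$ takes the leftmost line through the \emph{seam} $x=\pm L/2$, where $U$ acts:
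\begin{equation} \label{R}
R:\ (\lambda+\tfrac\kappa2,\Lambda)\to(\Lambda,\lambda-\tfrac\kappa2),\qquad\text{with weight } e^{-i\ell\sinh\lambda}.
\end{equation}
For $\lambda=\beta$ this weight is $g(u)$.
\end{itemize}
Taking the $j$th line once around the circle to the right gives
\begin{equation} \label{A}
A_j=S_j^<\,R^{-1}S_j^>,\qquad S_j^>=S_{jN}\cdots S_{j,j+1},\qquad S_j^<=S_{j,j-1}\cdots S_{j1},
\end{equation}
which raises $\theta_j$ by $\kappa$. By the Yang-Baxter equation and unitarity these operations commute, and we write $A^w=\prod_jA_j^{w_j}$ for $w\in\mathbb Z^N$. At $\kappa=0$, the equations $A_jv=v$ are the Bethe-Yang equations.

\paragraph{Fermions.}
In a fermionic theory, $S$ stands for the graded matrix, which is called $\dot S$ in \cite{BFKZ,H}. A fermionic operator has an extra sign in the cyclic and kinematical axioms. We represent it by a flavorless line ending on the operator, which never winds and gives $-1$ at every crossing. A state with odd $N$ is accompanied by one such line. With this line included in the bundles, the arguments below are unchanged. In particular, $T_a$, $A_j$ and the form-factor under the trace in (\ref{Freg}) acquire a factor $(-1)^N$, which we do not display.

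\section{L\"uscher-corrections from the twisted mirror trace} \label{sect4}

The basic object is a form-factor with any number of mirror particles closed around the cylinder:
\begin{equation} \label{W}
W^{\cO}(\theta'|\theta)=\sum_{n=0}^\infty\frac{z^n}{n!}\int\prod_{k=1}^n\frac{du_k}{2\pi}\,g(u_k)\;
\tr_{1..n}\langle\beta_1+\tfrac\kappa2,..,\beta_n+\tfrac\kappa2,\theta'|\cO|\theta,\beta_1-\tfrac\kappa2,..,\beta_n-\tfrac\kappa2\rangle .
\end{equation}
The trace is over the mirror flavors. The parameter $z$ counts the L\"uscher order and is set to 1 at the end. The integrand is singular at $u_i+\kappa=u_j$. For $\kappa\neq0$ these conditions cannot hold around a cycle, so the contours are not pinched. At $\kappa=0$ the terms of (\ref{W}) have poles.

We call $\theta$ and $\theta'$ the \emph{legs} of $W$. We also allow \emph{passing lines}, which run upwards to the left or right of $\cO$ and cross each of the $n$ mirror particles once. Any such series is called a \emph{vertex}. It is a diagram leading from one bundle to another.

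\subsection{Factorization of the trace} \label{sect41}

Consider $\Tr(U\cO_+(y)\cO_-(0))$ with $y>0$, and insert complete sets of mirror states. We draw the spectators of $\cO_+$ on its past side and those of $\cO_-$ on its future side. All spectators then run between the two operators.

Follow each particle through its successive passages of the seam. Lines which touch no operator vanish, so four types remain:
\begin{itemize}
\item $p$ loops which start and end on $\cO_+$, and $q$ loops which start and end on $\cO_-$;
\item $N_1$ lines from $\cO_-$ to $\cO_+$, each passing the seam $0,1,2,\dots$ times;
\item $N_2$ lines from $\cO_+$ to $\cO_-$, each passing the seam $1,2,\dots$ times.
\end{itemize}
The crossings generate a representation of the permutation group which commutes with $U$ and leaves the form-factors invariant. The value of a diagram is therefore independent of how the particles in the inserted states are labeled and ordered. Summing over labelings cancels the factorials of the complete sets and leaves $1/(p!\,q!\,N_1!\,N_2!)$, with free sums over the rapidities and winding numbers of all lines.

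We use the freedom of ordering to put the loops of $\cO_-$ earliest and the loops of $\cO_+$ latest, with the connecting lines between them as straight helices. By crossing symmetry we reverse the last $N_2$ lines. All connecting lines then run upwards. The first $N_1$ have $\im\lambda=-\frac\pi2+0$ and wind to the left, with a factor $R$ for each turn. The others have $\im\lambda=\frac\pi2-0$ and wind to the right, with factors $R^{-1}$.

The connecting lines meet the loops only next to the operators. There they cross the spectators exactly as the legs do in (\ref{W}). The sums over $p$ and $q$ therefore give $W^{\cO_+}$ and $W^{\cO_-}$, with the connecting lines as legs.

Next we shift all connecting rapidities to the real axis. No singularity is met, for three reasons.
\begin{itemize}
\item By (\ref{rule}), the shift moves away from the kinematical poles of both operators. It also keeps the imaginary parts of their arguments ordered.
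\item The argument of every S-matrix stays in the strip $0\le\im\theta\le\pi$. For helices of opposite type this holds because the one winding to the right always comes from the left.
\item The weights (\ref{R}) stay bounded, and $e^{-my\cosh\lambda}$ damps the integrand at infinity.
\end{itemize}
After the shift, the helices form the braid $A^w$, up to a permutation of legs which (\ref{FFax}) absorbs. The first type of line gives $w_j\le0$ and the second gives $w_j\ge1$. With $N=N_1+N_2$, there are $N!/(N_1!N_2!)$ ways to assign the types. At $z=1$ we thus obtain
\begin{equation} \label{fact}
\Tr\big(U\cO_+(y)\cO_-(0)\big)=\sum_N\frac1{N!}\sum_{w\in\mathbb Z^N}\int\frac{d^N\theta}{(2\pi)^N}\,
W^{\cO_+(y)}(\emptyset|\theta+\kappa w)\,A^w\,W^{\cO_-}(\theta|\emptyset).
\end{equation}
The same derivation applies if $\cO_-$ has incoming legs of its own. The only new singularities are then kinematical poles, reached at the end of the shift, where some $\theta_j$ equals the rapidity of such a leg.

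\subsection{The subtraction matrices} \label{sect42}

To take the limit $\kappa\to0$ in (\ref{fact}), we associate to each bundle $\Lambda$ a matrix $\Omega_\Lambda$ on its flavor space. For a diagram $D$ from $\Lambda$ to $\Lambda'$, we define the \emph{dressed} diagram
\begin{equation} \label{dress}
\widehat D=\Omega_{\Lambda'}\,D\,\Omega_\Lambda^{-1}.
\end{equation}
Dressing respects products, so every identity between diagrams also holds for the dressed ones.

The definition of $\Omega$ uses two auxiliary lines and the moves
\begin{equation} \label{tausigma}
\tau=T_a(\beta|\Lambda):\ (\bar\beta,\Lambda,\beta)\to(\bar\beta,\beta,\Lambda),\qquad
\sigma=R\,\check S:\ (\bar\beta,\beta,\Lambda)\to(\bar\beta,\Lambda,\beta).
\end{equation}
Each $R$ lowers the rapidity of the line $\beta$ by $\kappa$ and leaves $\bar\beta$ fixed; we suppress this in the notation. With the cup and the cap acting to the left of $\Lambda$, we set
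\begin{align}
Y_\Lambda(u)&=z\;\CAP\,\tau\,\widehat R\,\CUP\,\Big|_{\kappa=0}, \label{Y}\\
K_\Lambda&=\int\frac{du}{2\pi}\,\log\big(1+Y_\Lambda(u)\big), \label{K}\\
z\partial_z\Omega_\Lambda&=\frac i\kappa\,K_\Lambda\Omega_\Lambda,\qquad \Omega_\Lambda\big|_{z=0}=1. \label{Om}
\end{align}
Thus $Y_\Lambda$ is a dressed mirror line closed around the cylinder, and $Y_\Lambda(u)=z\,g(u)\,t(u|\Lambda)+O(z^2)$.

Because of the explicit factor $z$ in (\ref{Y}), these equations are a recursion. If $\widehat R$ is known and regular through order $z^{n-1}$ for all bundles, they give $Y$, $K$ and $\Omega$ through order $z^n$. Only the S-matrix enters, and $\Omega_\Lambda-1$ contains only negative powers of $\kappa$.

\subsection{Cancellation of the poles} \label{sect43}

We now show that, to every order in $z$,
\begin{itemize}
\item[(i)] crossings, cups and caps are unchanged by dressing;
\item[(ii)] $\widehat R$ is regular at $\kappa=0$;
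\item[(iii)] $\widehat W$ is regular at $\kappa=0$ for every vertex $W$.
\end{itemize}
Regular means jointly holomorphic in $\kappa$ and the rapidities, apart from the simple kinematical poles between the legs of a vertex. All integrands below contain $g(u)$ and otherwise grow at most exponentially, so integration preserves regularity.

At order $z^0$ there is nothing to prove. Assume (i)--(iii) through order $z^{n-1}$, for all bundles and vertices.

\paragraph{The moves.}
Let $\mu$ be a move from $\Lambda$ to $\Lambda'$. Appendix \ref{appA} provides a product of moves $\mu^+$ such that
\begin{equation} \label{slide1}
\tau R\,\CUP\;\mu=\mu^+\,\tau R\,\CUP,\qquad\qquad \CAP\,\mu^+=\mu\,\CAP .
\end{equation}
We dress these identities and set $\kappa=0$, which is allowed through order $z^{n-1}$. Multiplying the first by $z\,\CAP$ and using the second gives
\begin{equation} \label{inter}
Y_{\Lambda'}(u)\,\widehat\mu=\widehat\mu\,Y_\Lambda(u)\qquad\text{at }\kappa=0,
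\end{equation}
through order $z^n$. The same relation follows for $K$. On the other hand, by (\ref{Om}),
\begin{equation} \label{flow}
z\partial_z\widehat\mu=\frac i\kappa\big(K_{\Lambda'}\widehat\mu-\widehat\mu K_\Lambda\big).
\end{equation}
At order $z^n$ the bracket contains $\widehat\mu$ only through order $z^{n-1}$. It is therefore regular, and by (\ref{inter}) it vanishes at $\kappa=0$. This proves (ii). For a crossing, cup or cap the bracket does not depend on $\kappa$, so it vanishes identically. This proves (i).

\paragraph{The vertices.}
The operator $z\partial_z$ marks one of the mirror particles in (\ref{W}). By symmetry we may take it to be the first one, so that it is the earliest incoming particle. In the outgoing state we move it to the latest position. This produces the factor $S_{21}S_{31}\cdots$, which by crossing symmetry is a passing line $\bar\beta$ at the far left. The flavor trace of the marked particle is then closed by $\CAP$ in the future and by $R\,\CUP$ in the past.

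Apply the past side version of (\ref{rule}) to the marked incoming particle. There are two possibilities.
\begin{itemize}
\item It ends on $\cO$. It is then a new incoming leg, with the prescription $u+i0$.
\item It is a spectator. It then crosses $\Lambda$ and becomes the earliest of the other outgoing particles; the sum over their labels lowers the factorial in (\ref{W}) by one step. It crosses $\bar\beta$, passes the seam, and is again the earliest incoming particle. We are back at the starting point, with an extra factor $z\sigma\tau$.
\end{itemize}
A direct contraction with the marked outgoing particle vanishes for $\kappa\ne0$.

We treat the marked outgoing particle in the same way, using the future side version of (\ref{rule}). Each passage gives a factor $z\tau\sigma$, and the final leg again has the prescription $u+i0$. At a given order in $z$ both iterations terminate, and we find
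\begin{equation} \label{mark}
z\partial_zW=\sum_{a,b\ge0}z^{a+b+1}\int\limits_{\mathbb R+i\eta}\frac{du}{2\pi}\;
\CAP\,(\tau\sigma)^b\,W^+\,(\sigma\tau)^a\,R\,\CUP .
\end{equation}
Here $W^+$ leads from $(\bar\beta,\Lambda,\beta)$ to $(\bar\beta,\beta+\epsilon,\Lambda')$. It is the vertex with the two new legs and the new passing line, together with the crossings that take the new legs across any old passing lines. The rapidities of the new legs differ by
\[
\epsilon=w\kappa,\qquad w=a+b+1 .
\]

Since both new legs carry $+i0$, we could lift the contour in (\ref{mark}) by a finite $\eta>0$. We choose $\eta$ so small that no pole of $S$, and no pole involving an old leg, is met. The new legs are now at a finite distance from all mirror contours, and the induction hypothesis applies to $W^+$.

Dress (\ref{mark}) and consider order $z^n$. Every factor is needed only through order $z^{n-1}$. The only possible singularity at $\kappa=0$ is therefore the kinematical pole between the two new legs. By (\ref{kin}),
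\begin{equation} \label{Wpole}
\widehat W^+=\frac i\epsilon\big(\widehat W^l\,\tau-\tau\,\widehat W^r\big)+\text{regular},
\end{equation}
where $W^l$ is $W$ with $\bar\beta$ and $\beta$ both passing on the left, while in $W^r$ the line $\beta$ passes on the right. Appendix \ref{appA} gives
\begin{equation} \label{slide2}
\CAP\,W^l=W\,\CAP,\qquad \sigma\,W^l=W^r\sigma,\qquad W^rR\,\CUP=R\,\CUP\,W .
\end{equation}

To find the residue in $\kappa$ we may set $\kappa=0$ everywhere except in $1/\epsilon$. For fixed $w$, define at $\kappa=0$
\[
G_a=\CAP\,(\tau\widehat\sigma)^{w-1-a}\,\widehat W^l\tau\,(\widehat\sigma\tau)^a\widehat R\,\CUP,
\qquad
C_w=\CAP\,(\tau\widehat\sigma)^{w-1}\tau\widehat R\,\CUP .
\]
The first term of (\ref{Wpole}) contributes $G_a$. By (\ref{slide2}), the second contributes $-G_{a-1}$ for $a\ge1$ and $-C_w\widehat W$ for $a=0$. Moreover $G_{w-1}=\widehat WC_w$. The sum over $a$ thus telescopes to $\widehat WC_w-C_w\widehat W$.

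At $\kappa=0$ the crossing inside $\sigma$ is $\check S(i\pi)=-\CUP\CAP$. Hence $z^wC_w=(-1)^{w-1}Y^w$. With the factor $1/w$ coming from $1/\epsilon$, the sum over $w$ gives the logarithm in (\ref{K}). Since $Y$ has no kinematical poles, the contour can be returned to the real axis, and
\begin{equation} \label{key}
\Omega_{\Lambda'}\,(z\partial_zW)\,\Omega_\Lambda^{-1}=\frac i\kappa\big(\widehat WK_\Lambda-K_{\Lambda'}\widehat W\big)+\text{regular}.
\end{equation}
In $z\partial_z\widehat W$, the derivatives of $\Omega_{\Lambda'}$ and $\Omega_\Lambda^{-1}$ cancel exactly this pole. This proves (iii) at order $z^n$ and completes the induction.

\subsection{The spectrum and the form-factors} \label{sect44}

For real rapidities we can now define the finite matrices
\begin{align}
\cF^{\cO}(\theta'|\theta)&=\lim_{\kappa\to0}\Omega_{\theta'}\,W^{\cO}(\theta'|\theta)\,\Omega_\theta^{-1}, \label{cF}\\
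M_j(\theta)&=\lim_{\kappa\to0}S_j^<\,\widehat R^{-1}S_j^>, \label{M}\\
H(\theta)&=m\sum_j\cosh\theta_j-m\int\frac{du}{2\pi}\cosh u\,\log\big(1+Y_\theta(u)\big). \label{Ham}
\end{align}
The $M_j$ commute because the $A_j$ do. By (\ref{inter}), $Y_\theta(u)$ commutes with every product of dressed moves from $\theta$ to $\theta$, in particular with $M_j$ and $Y_\theta(u')$. Thus $M_j$, $K_\theta$ and $H$ form a commuting family.

\paragraph{Time dependence.}
Moving $\cO$ to time $y$ multiplies the integrand of (\ref{W}) by
\[
\exp\Big\{my\Big[\sum_j\cosh\theta'_j-\sum_j\cosh\theta_j-2i\sinh\tfrac\kappa2\sum_k\cosh u_k\Big]\Big\}.
\]
In the $y$-derivative, the last term marks a mirror particle with the weight $\cosh u$. Formula (\ref{key}) applies with this weight inserted into $K$, and its pole compensates $\sinh\frac\kappa2$. We find $\partial_y\cF=H(\theta')\cF-\cF H(\theta)$, that is
\begin{equation} \label{time}
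\cF^{\cO(y)}(\theta'|\theta)=e^{yH(\theta')}\,\cF^{\cO}(\theta'|\theta)\,e^{-yH(\theta)} .
\end{equation}

\paragraph{Hermiticity.}
Conjugating (\ref{W}) and using the cyclic axiom gives $W^{\cO^\dagger}(\theta|\emptyset)^\dagger=W^{\cO}(\emptyset|\theta)$. Let $\omega=\Omega_\theta/\Omega_\emptyset$, where $\Omega_\emptyset$ is a scalar. It follows that $\widehat W^{\cO}(\emptyset|\theta)\,\omega\omega^\dagger$ is regular for every $\cO$, and by (A2) so is $\omega\omega^\dagger$. But $\omega\omega^\dagger-1$ contains only negative powers of $\kappa$, so $\omega$ is unitary. Consequently the $M_j$ are unitary, $K_\theta-K_\emptyset$ is Hermitian, and $\cF^{\cO^\dagger}(\theta|\emptyset)^\dagger=\cF^{\cO}(\emptyset|\theta)$. By (\ref{time}), $H(\theta)-H(\emptyset)$ is also Hermitian.

We may therefore choose orthonormal common eigenvectors $v(\theta)$:
\begin{equation} \label{eig}
M_jv=e^{iQ_j}v,\qquad Hv=Ev,\qquad K_\theta v=kv .
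\end{equation}
Take the expectation value in $v$ of (\ref{flow}) with $\mu=A_j$, and let $\kappa\to0$. This gives $z\partial_zQ_j=\partial k/\partial\theta_j$. Hence
\begin{equation} \label{YY}
Q_j=Q_j^{BY}+\frac{\partial\phi}{\partial\theta_j},\qquad \phi=\int_0^z\frac{dz'}{z'}\,k(z'),
\end{equation}
where $Q_j^{BY}$ are the Bethe-Yang functions of the same branch.

\paragraph{Summation over the windings.}
All matrices $\Omega$ cancel in (\ref{fact}), and with $E_0=H(\emptyset)$ its limit is
\begin{equation} \label{lim2}
\langle\cO_+(y)\cO_-(0)\rangle_L=\sum_N\frac1{N!}\sum_{w}\int\frac{d^N\theta}{(2\pi)^N}\,
\cF^{\cO_+}(\emptyset|\theta)\,e^{-y(H-E_0)}M^w\,\cF^{\cO_-}(\theta|\emptyset).
\end{equation}
We insert the eigenvectors (\ref{eig}) and use $\sum_we^{iw\cdot Q}=(2\pi)^N\sum_I\delta(Q-2\pi I)$. The integral localizes on the solutions of
\begin{equation} \label{quant}
Q_j(\theta)=2\pi I_j,\quad I_j\in\mathbb Z,\qquad\text{with Jacobian}\qquad \rho=\Big|\det\frac{\partial Q_j}{\partial\theta_k}\Big| .
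\end{equation}
By (i), $\cF$ obeys the exchange axiom. So $1/N!$ restricts the sum to ordered rapidities, and solutions with coinciding rapidities drop out because $S(0)=-P$. The result is the spectral sum of the 2-point function, with a state $\Psi=(\theta,v)$ of energy $E$ for each solution. By (A2) and hermiticity, the phase of $\Psi$ can be chosen so that
\begin{equation} \label{vac}
\langle0|\cO|\Psi\rangle=\rho^{-1/2}\cF^{\cO}(\emptyset|\theta)\,v,\qquad
\langle\Psi|\cO|0\rangle=\rho^{-1/2}\,v^\dagger\cF^{\cO}(\theta|\emptyset).
\end{equation}

For the 3-point function, we first apply (\ref{fact}) to the pair formed by the product $\cO_+\cO$ and by $\cO_-$. Applying the crossing rule to the two factors in turn shows that each leg $\theta_j$ of the product ends either on $\cO$ or on $\cO_+$ (cf.\ \cite{PSz}). To the term in which all legs end on $\cO$ we apply (\ref{fact}) again. Its integrand becomes
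\[
W^{\cO_+}A^{w'}\,W^{\cO}\,A^{w}\,W^{\cO_-}\ \longrightarrow\
\cF^{\cO_+}(\emptyset|\theta')\,M^{w'}\cF^{\cO}(\theta'|\theta)\,M^{w}\,\cF^{\cO_-}(\theta|\emptyset).
\]
The other terms, and the contributions of the poles at $\theta'_k=\theta_j$, depend on $\cO_+$ through form-factors which contain some $\theta_j$. By (A2) they do not contribute to a state $\Psi'$ that shares no rapidity with $\Psi$.

Summing over $w$ and $w'$, and comparing with (\ref{spec}) and (\ref{vac}), we arrive at our main result. For any two states $\Psi=(\theta,v)$ and $\Psi'=(\theta',v')$ with no common rapidity,
\begin{equation} \label{main}
\boxed{\ \langle\Psi'|\cO|\Psi\rangle_L=\frac{v'^\dagger\,\cF^{\cO}(\theta'|\theta)\,v}{\sqrt{\rho'\rho}}\ }
\end{equation}
at $z=1$. Here $\cF$ is defined by (\ref{W}), (\ref{Y})--(\ref{Om}) and (\ref{cF}), while $\theta$, $v$ and $\rho$ follow from (\ref{eig}) and (\ref{quant}). The term of order $z^n$ is $O(e^{-n\ell})$, up to powers of $\ell$, and involves form-factors with at most $N+N'+2n$ particles. The case $N=N'=0$ gives the vacuum expectation value.

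\section{The first L\"uscher orders} \label{sect5}

\subsection{The leading order}

At first order $K_\theta=z\Phi(\theta)$ and $\Omega_\theta=1+iz\Phi(\theta)/\kappa$, where
\begin{equation} \label{Phi}
\Phi(\theta)=\int\frac{du}{2\pi}\,e^{-\ell\cosh u}\,t(u|\theta).
\end{equation}
Since $t$ is invariant under cyclic permutations of the lines,
\begin{equation} \label{R1}
\widehat R\big|_{\kappa=0}=R\,\big(1-iz\,\partial_{\lambda_1}\Phi\big)+O(z^2).
\end{equation}
Let $\Phi_j$ be (\ref{Phi}) with the $j$th particle placed last, and let $\partial_j=\partial/\partial\theta_j$. The quantization conditions become the matrix equations
\begin{equation} \label{M1}
e^{i\ell\sinh\theta_j}\,S_j^<\,\big(1+i\,\partial_j\Phi_j\big)\,S_j^>\,v=v+O(e^{-2\ell}).
\end{equation}
Here and below, powers of $\ell$ are omitted from error terms.

Let $v_r(\theta)$ be the Bethe-Yang eigenvectors, and let $t_r$ and $\phi_r$ be the corresponding eigenvalues of $t$ and $\Phi$. The diagonal part of (\ref{M1}), together with (\ref{Ham}), gives
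\begin{equation} \label{Q1}
Q_j=Q^{BY}_{j,r}+\partial_j\phi_r,\qquad
E=m\sum_j\cosh\theta_j-m\int\frac{du}{2\pi}\cosh u\;e^{-\ell\cosh u}\,t_r(u).
\end{equation}
The off-diagonal part changes the flavor wave function. First order perturbation theory for $j=N$ gives
\begin{equation} \label{dv}
v=v_r+i\sum_{s\ne r}\frac{\phi_r-\phi_s}{e^{i(Q^{BY}_{N,r}-Q^{BY}_{N,s})}-1}\,\big(v_s^\dagger\,\partial_Nv_r\big)\,v_s .
\end{equation}
In this formula we assume that the only degeneracies of $M_N$ are symmetry multiplets, and partners of $v_r$ are left out of the sum.

Finally, (\ref{main}) becomes
\begin{equation} \label{LO}
\langle\Psi'|\cO|\Psi\rangle_L=\frac1{\sqrt{\rho'\rho}}\;v'^\dagger\Big[F(\theta'|\theta)+\int\frac{du}{2\pi}\,e^{-\ell\cosh u}\,F^{reg}(\theta'|u|\theta)\Big]v+O(e^{-2\ell}),
\end{equation}
with
\begin{equation} \label{Freg}
F^{reg}(\theta'|u|\theta)=\lim_{\kappa\to0}\Big\{\tr_aF(\beta+\tfrac\kappa2,\theta'|\theta,\beta-\tfrac\kappa2)
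-\frac i\kappa\big[F(\theta'|\theta)\,t(u|\theta)-t(u|\theta')\,F(\theta'|\theta)\big]\Big\}.
\end{equation}
The rapidities and densities in (\ref{LO}) are computed from (\ref{Q1}).

The correction has four sources. Three have counterparts in \cite{BLSV,H}: the shift of the rapidities, the change of the densities, and the virtual particle attached to the operator. The fourth is the rotation (\ref{dv}). It vanishes when the Bethe-Yang eigenvectors do not depend on the rapidities, so it cannot be seen for one particle or for diagonal scattering. In the sine-Gordon model it can first appear for three particles, for example two solitons and an antisoliton.

\subsection{The next-to-leading order spectrum}

Insert (\ref{R1}) for the bundle $(\beta,\bar\beta,\theta)$ into (\ref{Y}). On the cup, the two S-matrices of the auxiliary lines combine into $S'S^{-1}$. With $\chi=-iS'S^{-1}$ we obtain
\begin{equation} \label{Y2}
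\begin{split}
Y_\theta(u_1)&=z\,g(u_1)\Big[t(u_1)+z\int\frac{du_2}{2\pi}\,g(u_2)\,J(u_1,u_2)\Big]+O(z^3),\\
J(u_1,u_2)&=\tr_{12}\big[T_1(\beta_1|\theta)\,T_2(\beta_2|\theta)\,\chi_{12}(u_1-u_2)\big].
\end{split}
\end{equation}
The first order term is diagonal in the basis $v_r$. The eigenvalues of $H$ and $K$ through second order are therefore their expectation values in $v_r$. In particular, the potential in (\ref{YY}) is
\begin{equation} \label{phi2}
\phi=\phi_r-\frac14\int\frac{du}{2\pi}\,g(u)^2\,t_r(u)^2+\frac12\int\frac{du_1du_2}{(2\pi)^2}\,g(u_1)g(u_2)\;v_r^\dagger J(u_1,u_2)\,v_r+O(e^{-3\ell}).
\end{equation}

\section{Checks of the results} \label{sect6}

\subsection{Known low order formulas}

For $N=1$ and $N'=0$, an integration by parts in (\ref{Q1}) gives
\[
\delta\theta=\frac1{\cosh\theta}\int\frac{du}{2\pi}\,g\,\sinh u\;t,\qquad
\frac{\delta\rho}{\rho}=\frac1{\cosh\theta}\int\frac{du}{2\pi}\,g\,\sinh u\;\partial_ut ,
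\]
where $\delta\rho$ is taken at fixed $\theta$. For an operator of spin $s$, the cyclic axiom and Lorentz covariance turn the traced form-factor in (\ref{Freg}), including its fermionic sign, into
\[
e^{i\pi s/2}\sum_aF_{a\bar ax}\big(u+i\pi-\tfrac\kappa2,\,u+\tfrac\kappa2,\,\theta-\tfrac{i\pi}2\big).
\]
Its finite part differs from the one taken at fixed second argument by half the derivative of the residue. This is the $S'$ term in the regularized form-factor of \cite{H}. Thus (\ref{LO}) reduces to the result of that paper, which was tested there against 1-loop perturbation theory.

For $\dim V=1$, (\ref{LO}) is the F-term formula of \cite{BLSV}, up to the phases of the states. Equations (\ref{Q1}) are those of \cite{BJ}. For states of a single flavor, (\ref{Ham}), (\ref{Y2}) and (\ref{phi2}) give formulas (3.5), (3.7), (3.13) and (3.14) of \cite{Bom}. These were conjectured there and matched to the nonlinear integral equations of three non-diagonally scattering models. Here they are derived, and extended to arbitrary flavor content.

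\subsection{The rotation of the wave function}

The matrix $J$ in (\ref{Y2}) need not commute with the Bethe-Yang matrices. Any mismatch must be compensated by the matrix correction in (\ref{M1}), which is the source of (\ref{dv}). We can verify this directly. The order $z^2$ of $[K_\theta,M_N]=0$ follows from
\begin{equation} \label{Jid}
J^{first}(u_1,u_2)-J(u_1,u_2)=-i\,\big[t(u_2),\partial_Nt(u_1)\big],
\end{equation}
where $J^{first}$ has the $N$th particle placed first.

To prove (\ref{Jid}), write $T_a=B_as_a$ with $s_a=S_{Na}$, and let $S=S_{12}(u_1-u_2)$. The left hand side is $\tr_{12}\big(B_1B_2[\chi,s_1s_2]\big)$. Differentiating $s_1s_2S=Ss_2s_1$ with respect to $u_1$ gives
\[
i[\chi,s_1s_2]=Ss_2(\partial_Ns_1)S^{-1}-(\partial_Ns_1)s_2 .
\]
Together with $B_1B_2S=SB_2B_1$, this yields (\ref{Jid}).

\subsection{The exact TBA}

For $\dim V=1$ we have $\Omega_\Lambda=e^{i\phi_\Lambda/\kappa}$, and (\ref{Y}) reads
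\begin{equation} \label{Ydiag}
Y_\Lambda(u)=z\,g(u)\,t(u|\Lambda)\,\exp\big(-i\,\partial_{\lambda_1}\phi_{(\lambda_1,\bar\beta,\Lambda)}\big)\Big|_{\lambda_1=\beta}.
\end{equation}
Compare this with the power series solution of the TBA equation
\begin{equation} \label{TBA}
\log Y_\Lambda(u)=\log\big(z\,g(u)\,t(u|\Lambda)\big)+\int\frac{du'}{2\pi}\,\chi(u-u')\log\big(1+Y_\Lambda(u')\big).
\end{equation}
Since $\chi$ is even, the kernel $\delta\log(1+Y(u))/\delta\log t(u')$ of this solution is symmetric. Hence $\delta K=\int\frac{du}{2\pi}\,\delta\log t\;z\partial_z\log(1+Y)$, and so
\begin{equation} \label{varphi}
\delta\phi=\int\frac{du}{2\pi}\,\delta\log t\;\log(1+Y).
\end{equation}
Because $t(u'|\beta,\bar\beta,\Lambda)=t(u'|\Lambda)$, formula (\ref{varphi}) turns (\ref{Ydiag}) into (\ref{TBA}). The recursion has a unique solution, so it reproduces the excited state TBA to all orders. Likewise, (\ref{Ham}), (\ref{YY}) and (\ref{varphi}) give the exact energy and quantization conditions known for the sinh-Gordon model \cite{Te}.

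\subsection{The Ising spin field}

In the disordered phase of the Ising model $S=-1$. The spin field has the form-factors $F\propto\prod_{i<j}\tanh\frac{\theta_i-\theta_j}2$, with an odd number of particles. In $W(\emptyset|\theta)$, a loop which leaves the operator with rapidity $u'$ and returns with rapidity $u$ depends on $\theta$ only through
\[
\frac{f(u')}{f(u)},\qquad f(u)=\prod_j\tanh\frac{u-\theta_j+i\pi/2}2 .
\]
This ratio telescopes along the loop. Therefore $W(\emptyset|\theta)/F(\emptyset|\theta)$ is a functional, independent of the state, of the modified weight
\[
\tilde g(u)=g(u)\frac{f(u+\kappa/2)}{f(u-\kappa/2)}=g(u)\exp\Big(-i\kappa\sum_j\frac1{\cosh(u-\theta_j)}+O(\kappa^3)\Big).
\]
Section \ref{sect43} uses only the analyticity and decay of the weight. The functional is thus $\exp\big(\frac i\kappa(\phi_\theta-\phi_\emptyset)[\tilde g]\big)$ times a regular factor, where $Y_\theta=-\tilde g$ and $Y_\emptyset=\tilde g$. The subtraction (\ref{cF}) removes the same exponential evaluated at $g$. Using (\ref{varphi}) we get
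\begin{equation} \label{Ising}
\cF(\emptyset|\theta)=c(\ell)\,F(\emptyset|\theta)\prod_j\exp\int\frac{du}{2\pi}\,\frac1{\cosh(u-\theta_j)}\log\frac{1-e^{-\ell\cosh u}}{1+e^{-\ell\cosh u}} .
\end{equation}
These are the exact finite volume leg factors of \cite{FZ}. We have not evaluated the state independent constant $c(\ell)$.

\section{Summary and conclusions} \label{summary}

Under the working assumptions (A1)--(A3), we derived the large volume expansion of multi-particle form-factors to all orders, for non-diagonally scattering theories without bound states. The main result is (\ref{main}), and its leading order is the closed formula (\ref{LO}). It extends \cite{H} to any number of particles on both sides of the operator and to every L\"uscher order. For diagonal scattering it provides a derived all-order formula, where previously only a conjecture was available \cite{BLSzV}.

All effects of virtual particles on the states are governed by one commuting family of matrices $Y_\theta(u)$, built recursively from the S-matrix. It plays the role of the TBA Y-function, and its construction needs no string hypothesis. Virtual particles attached to the operator enter through the minimally subtracted trace $\cF$.

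Some questions remain open. We have not treated bound states, or matrix elements with coinciding rapidities such as expectation values in excited states. We have not compared our series term by term with the differently organized one of \cite{BLSzV}. The rotation (\ref{dv}) passes the algebraic test of section \ref{sect6}, but it has not been checked against perturbation theory or numerical data. Three-particle states of charge one in the sine-Gordon model would be the natural place for such a test.

\appendix

\section{List of sliding identities} \label{appA}

Crossing symmetry allows an S-matrix to be moved around a cup or a cap. For any third line $\lambda$,
\begin{equation} \label{a1}
S_{\bar\beta\lambda}(\bar\beta-\lambda)\,\CUP=S_{\lambda\beta}(\lambda-\beta)\,\CUP,\qquad
\CAP\,S_{\bar\beta\lambda}(\bar\beta-\lambda)=\CAP\,S_{\lambda\beta}(\lambda-\beta).
\end{equation}
By unitarity, cups and caps are then transparent:
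\begin{equation} \label{a2}
S_{\beta\lambda}S_{\bar\beta\lambda}\,\CUP=\CUP,\qquad \CAP\,S_{\bar\beta\lambda}S_{\beta\lambda}=\CAP .
\end{equation}
Crossing symmetry and $S(0)=-P$ also give $\check S(i\pi)=-\CUP\CAP$.

\paragraph{Identities (\ref{slide1}).}
If $\mu$ is a crossing, cup or cap, take $\mu^+=\mu$. The first identity is then the Yang-Baxter equation or (\ref{a2}), and the second is trivial.

For $\mu=R$ and $\Lambda=(\lambda,\Lambda_0)$, let $\mu^+$ move $\lambda$ to the left across both auxiliary lines and then through the seam. The second identity is (\ref{a2}). In the first, the scalar weights on the two sides agree. The matrix on the left hand side is
\[
T(\beta-\kappa|\Lambda_0)\,S_{\lambda\beta}(\lambda-\beta)\,\CUP .
\]
On the right hand side the two crossings of $\lambda$ with $\beta$ cancel, which leaves
\[
S_{\bar\beta\lambda}(\bar\beta-\lambda)\,T(\beta-\kappa|\Lambda_0)\,\CUP .
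\]
These are equal by (\ref{a1}). The matrix $\mu^+$ may have poles at special rapidities. There (\ref{inter}) follows from the generic case by continuity.

\paragraph{Identities (\ref{slide2}).}
The first is (\ref{a2}), applied to each mirror particle in turn.

For the other two, note that a crossing of two neighboring passing lines can be moved from the future of a vertex to its past, by the Yang-Baxter equation. Furthermore, a line $\lambda+\frac\kappa2$ passing on the left meets mirror particles $\beta_k+\frac\kappa2$, while a line $\lambda-\frac\kappa2$ passing on the right meets $\beta_k-\frac\kappa2$. The S-matrices are the same, so by cyclicity of the trace $R$ intertwines the two vertices. These two facts give $\sigma W^l=W^r\sigma$. The second of them, together with (\ref{a2}), gives $W^rR\,\CUP=R\,\CUP\,W$.

\end{document}
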